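\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[sc]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\inj}{\text{-}\mathrm{inj}}
\newcommand{\cell}{\text{-}\mathrm{cell}}
\newcommand{\cof}{\text{-}\mathrm{cof}}
\newcommand{\Catwu}{\mathscr{C}at_{dgwu}(\kk)}
\newcommand{\Catdg}{\mathscr{C}at_{dg}(\kk)}
\newcommand{\Assoc}{\mathcal{A}ssoc}
\newcommand{\N}{\mathfrak{N}}

\title{\sc A short proof of the Panero--Shoikhet theorem on weakly unital dg categories}
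\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
Panero and Shoikhet put a cofibrantly generated model structure on the category of small Kontsevich--Soibelman weakly unital dg categories over a field, and showed that it is Quillen equivalent to Tabuada's model category of dg categories. We derive both statements from one lifting theorem for weak units, proved by an elementary obstruction argument. No pushout is computed and no spectral sequence is used. The quasi-isomorphism between the operad of weakly unital algebras and the operad of unital associative algebras, which was the main input for the Quillen equivalence, becomes a corollary.
}\end{center}}

\section*{Introduction}

\subsection{}
Kontsevich and Soibelman [KS, Sect.~4.2] define a weak unit on a non-unital dg category $C$ as an $A_\infty$ retraction onto $C$ of the dg category obtained by adjoining units to $C$. Lyubashenko and Manzyuk [LyMa] showed that its existence is equivalent to unitality in the sense of Lyubashenko or of Fukaya. For Lyubashenko's notion, the homotopy category was compared with the strictly unital one in [COS]. For the notion of [KS], Panero and Shoikhet introduced a category $\Catwu$, recalled in Definition \ref{defwu}, and obtained the following result [PS1, Th.~1.19, 2.2, 3.3, 1.13].

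\begin{theorem}\label{main}
Let $\kk$ be a field.
\begin{itemize}
\item[(1)] The category $\Catwu$ is complete and cocomplete. It has a cofibrantly generated model structure with the weak equivalences and the fibrations of Section \ref{statement}.
\item[(2)] The inclusion of Tabuada's model category $\Catdg$ of strictly unital dg categories into $\Catwu$ is the right adjoint of a Quillen equivalence.
\item[(3)] The projection $\mathcal O\to\Assoc_+$ from the dg operad of weakly unital dg algebras to the operad of unital associative algebras is a quasi-isomorphism.
\end{itemize}
\end{theorem}

The proof in [PS1] has three long parts. Coequalizers are built by means of monads. Pushouts along the generating acyclic cofibrations are analysed using Drinfeld's computation [Dr, 3.7] of the cohomology of the Kontsevich dg category. Finally, (3) is proved by nested spectral sequences on complexes of trees, and (2) is deduced from it. To our knowledge this has remained the only proof. The sequel [PS2] treats a larger category, where the weak identities need not be idempotent; it follows the same plan and relies on an operad computation from [PS1]. We do not consider that larger category.

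\subsection{}
Our proof of Theorem \ref{main} needs none of these three parts. The point is that a weak unit can be supplied {\it after} a construction has been made. We forget the higher components of the weak unit and keep only the idempotents representing the identity morphisms. In this setting every functor factors through a mapping path category, given by explicit formulas. Theorem \ref{lift} then puts a weak unit on that category. Applied to a generating acyclic cofibration, or to any cell complex built from them, this gives (1). Applied to a diagonal functor, it gives (2). Statement (3) is read off from (2) for the free algebra on one generator.

Several ingredients are known. The existence of a weak unit on a single unital $A_\infty$ category is [LyMa, Th.~5.3], proved there with the Yoneda lemma. Theorem \ref{lift} is a relative statement of this kind for dg categories, with a different proof. The cancellation between even and odd strings of units in that proof is a form of the classical normalization of Hochschild cochains. Normalization is used to strictify units in [LH, Ch.~3], and the same cancellation occurs in [PS1, Sect.~4]. Muro [Mu] proved a related uniqueness theorem for homotopy units, which we do not use. Multiplying a morphism by the idempotents on both sides is a device of [PS1, Sect.~2]. The proof of Proposition \ref{rlp} is the cone argument of [PS1, Lemma 2.6], which goes back to [Dr], written in coordinates. The path category is a variant of those in [Dr] and [Tab2], and the retract argument in Section \ref{proofmodel} is Quillen's [Q].

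One detail of the statement needs care. In [PS1, Sect.~2.1.2], three of the dg categories entering the generating sets are written as strictly unital ones, but are used as free objects of $\Catwu$. The literal reading is impossible, see Appendix A. We use the free objects, in the spirit of the ``fattened'' generators of [PS2]. The weak equivalences and the fibrations, which determine the model structure, are exactly those of [PS1].

\subsection{}
Section 1 contains the definitions, the existence of limits and colimits, and the statement of the lifting theorem. Part (1) of Theorem \ref{main} is proved in Section 2, and parts (2) and (3) in Section 3. Section 4 proves the lifting theorem and does not depend on Sections 2 and 3.

No result of [PS1] or [PS2] is used. We quote two general facts on locally presentable categories, the recognition theorem for model categories, and the description of trivial fibrations of complexes. Tabuada's theorem enters only to give a meaning to (2).

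\section{Weakly unital dg categories and their markings}

\subsection{The definitions}
All dg categories are small and linear over a field $\kk$. Differentials have degree $+1$, and $ab$ means ``first $b$, then $a$''. For a non-unital dg category $C$, let $C^+=C\oplus\kk_C$ be obtained by adjoining a {\it formal unit} $1_x$ at each object $x$. A dg functor $F\colon C\to D$ extends to $F^+\colon C^+\to D^+$. We call $F$ {\it locally surjective} if all the maps $C(x,y)\to D(Fx,Fy)$ are onto.

\begin{defn}[{[PS1, Def.~1.1, 1.5]}]\label{defwu}
A {\it weak unit} on $C$ is an $A_\infty$ functor $p\colon C^+\to C$ which restricts to the identity dg functor of $C$ and satisfies $p_n(1_x,\dots,1_x)=0$ for $n\ge2$. The objects of $\Catwu$ are the pairs $(C,p)$. Its morphisms, the {\it weakly unital functors}, are the dg functors $F$ with $F\circ p=p\circ F^+$.
\end{defn}

A strictly unital dg category has the weak unit for which $p_1(1_x)$ is the identity of $x$ and $p_n=0$ for $n\ge2$. In this way $\Catdg$ is a full subcategory of $\Catwu$.

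\begin{defn}
A {\it marked} dg category is a non-unital dg category $C$ with closed degree $0$ idempotents $e_x\in C(x,x)$ whose classes are identity morphisms of the graded category $H^\bullet(C)$. A {\it marked functor} is a dg functor preserving these idempotents. The {\it corner} $C_e$ is the strictly unital dg category with the objects of $C$ and with $C_e(x,y)=e_yC(x,y)e_x$.
\end{defn}

We often omit the subscripts of $1_x$ and $e_x$. A marked functor $F$ restricts to a unital dg functor $F_e$ between the corners.

A weakly unital dg category is marked by $e_x=p_1(1_x)$. Indeed, the $A_\infty$ identities for the arguments $(1)$ and $(1,1)$ give $de=0$ and $e^2=e$. Those for $(1,a)$ and $(a,1)$ say that, up to sign, $p_2(1,-)$ and $p_2(-,1)$ are homotopies from the identity to the left and right multiplications by $e$. Weakly unital functors are marked.

\begin{lemma}\label{corner}
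\begin{itemize}
\item[(1)] For a marked $C$, the inclusions $C_e(x,y)\subset C(x,y)$ are quasi-isomorphisms.
\item[(2)] Let $q\colon Z\to Y$ be a locally surjective marked functor, and let $K(x,y)$ be the kernel of $Z(x,y)\to Y(qx,qy)$. Then $q_e$ is locally surjective, and $K=eKe\oplus K'$, where the subcomplexes $K'(x,y)$ are stable under left and right multiplication by $e$ and have contracting homotopies commuting with these multiplications.
\end{itemize}
\end{lemma}
\begin{proof}
The two multiplications by $e$ are commuting idempotent chain maps. They split each Hom complex into four joint eigenspaces, one of which is the corner. They induce the identity on cohomology, so the other three eigenspaces are acyclic. This gives (1). The functor $q$ is onto on each eigenspace, so the three corresponding eigenspaces of $K$ are acyclic too. Let $K'$ be their sum, and contract each of them separately.
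\end{proof}

\subsection{Limits and colimits}\label{limits}
We use two standard facts. The models of a finitary many-sorted essentially algebraic theory form a locally finitely presentable category [AR, Th.~3.36]. A functor between locally presentable categories which preserves limits and filtered colimits has a left adjoint [AR, Th.~1.66].

Weakly unital dg categories are the models of such a theory. There is one sort for objects, and one for the morphisms of each degree. Source, target, zero morphisms, scalar multiplications, $d$ and $x\mapsto e_x$ are total operations. Addition, composition, and the $p_n$ with formal units in prescribed places are partial operations, whose domains are given by equations between sources and targets. All the axioms are equations.

Hence $\Catwu$ is locally finitely presentable. In particular, it is complete and cocomplete, and all its objects are small. Limits and filtered colimits are computed sort by sort. A functor from $\Catwu$ to sets which preserves them is corepresentable, by the value of its left adjoint on a point.

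\subsection{The lifting theorem}
The following theorem is proved in Section \ref{prooflift}.

\begin{theorem}\label{lift}
Let $X\xrightarrow{\,i\,}Z\xrightarrow{\,q\,}Y$ be marked functors, such that $X$, $Y$ and the composite $qi$ are weakly unital. Assume that $i$ is injective on objects and on morphisms, and that $q$ is locally surjective. Then $Z$ has a weak unit, inducing its marking, for which $i$ and $q$ are weakly unital. The case $X=\varnothing$ is allowed.
\end{theorem}

\section{The model structure on $\Catwu$}

\subsection{The statement}\label{statement}
A {\it homotopy equivalence} in a marked $C$ is a closed degree $0$ morphism which is invertible in $H^0(C)$. A marked functor $F\colon C\to D$ is a {\it weak equivalence} if
\begin{itemize}
\item[(W1)] all the maps $C(x,y)\to D(Fx,Fy)$ are quasi-isomorphisms,
\item[(W2)] $H^0(F)$ is an equivalence of categories.
\end{itemize}
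It is a {\it fibration} if
\begin{itemize}
\item[(F1)] $F$ is locally surjective,
\item[(F2)] for each object $x$ of $C$, every homotopy equivalence $Fx\to z$ is the image of a homotopy equivalence $x\to y$.
\end{itemize}
Write $W$ and $\Fib$ for the resulting classes in $\Catwu$.

By Lemma \ref{corner}, $F$ is a weak equivalence if and only if $F_e$ is a quasi-equivalence in the usual sense. So weak equivalences of marked dg categories have the two-out-of-three property and are closed under retracts. Given (F1), a lift can be corrected by a lifted coboundary, so (F2) is equivalent to
\begin{itemize}
\item[(F2$'$)] every isomorphism $Fx\to z$ in $H^0(D)$ is the image of an isomorphism $x\to y$ in $H^0(C)$.
\end{itemize}

\begin{theorem}\label{model}
There is a model structure on $\Catwu$ with weak equivalences $W$ and fibrations $\Fib$. It is cofibrantly generated by the sets $I$ and $J$ defined below.
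\end{theorem}

\subsection{The generating sets}
The Kontsevich dg category $\mathscr K$ [K] is strictly unital and has two objects $0$ and $1$. It is freely generated by closed morphisms $f\colon0\to1$, $g\colon1\to0$ of degree $0$, endomorphisms $h_0$, $h_1$ of degree $-1$, and $r\colon0\to1$ of degree $-2$, with
\begin{equation}\label{kont}
dh_0=gf-\id_0,\qquad dh_1=fg-\id_1,\qquad dr=h_1f-fh_0 .
\end{equation}
Define objects of $\Catwu$ by saying what a weakly unital functor from them to $C$ is:
\begin{center}
\begin{tabular}{ll}
$\widetilde{\mathscr A}$ & an object of $C$,\\
$\widetilde{\mathscr B}$ & a pair of objects of $C$,\\
$\mathscr C(n)$ & a closed morphism of $C$ of degree $1-n$,\\
$\mathscr P(n)$ & a morphism of $C$ of degree $-n$,\\
$\widetilde{\mathscr K}$ & a unital dg functor $\mathscr K\to C_e$.
\end{tabular}
\end{center}
Each datum is a finite tuple of elements subject to finitely many equations, so these objects exist by Section \ref{limits}. Let $\beta(n)\colon\mathscr C(n)\to\mathscr P(n)$ correspond to taking the differential, $\alpha(n)\colon\widetilde{\mathscr B}\to\mathscr P(n)$ to taking the source and the target, and $\kappa\colon\widetilde{\mathscr A}\to\widetilde{\mathscr K}$ to taking the image of the object $0$. Put
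$$
I=\{\varnothing\to\widetilde{\mathscr A}\}\cup\{\beta(n)\}_{n\in\mathbb Z},\qquad
J=\{\kappa\}\cup\{\alpha(n)\}_{n\in\mathbb Z}.
$$

\subsection{The right lifting properties}

\begin{prop}\label{rlp}
One has $J\inj=\Fib$ and $I\inj=\Fib\cap W$. The latter class consists of the functors which are surjective on objects and satisfy {\rm(F1)} and {\rm(W1)}.
\end{prop}
\begin{proof}
Lifting against $\varnothing\to\widetilde{\mathscr A}$ is surjectivity on objects. Lifting against all $\beta(n)$ says that the maps of Hom complexes are surjective quasi-isomorphisms [Ho, Prop.~2.3.5]. A fully faithful functor is surjective on objects if and only if it is essentially surjective and lifts isomorphisms as in (F2$'$). Applying this to $H^0(F)$ gives the claims on $I\inj$.

Lifting against all $\alpha(n)$ is (F1). Let $F\colon C\to D$ satisfy (F1). We must show that it lifts against $\kappa$ if and only if it satisfies (F2). By Lemma \ref{corner} and (F2$'$), both conditions depend only on $F_e$, which satisfies (F1). So we may assume that $C$ and $D$ are strictly unital.

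For a closed degree $0$ morphism $\xi\colon x\to y$ of a strictly unital dg category $A$, define a complex $E(\xi)$ by
\begin{gather*}
E(\xi)^n=A(y,x)^{n+1}\oplus A(x,x)^n\oplus A(y,y)^n\oplus A(x,y)^{n-1},\\
\delta(g,h_0,h_1,r)=(dg,\ g\xi-dh_0,\ \xi g-dh_1,\ dr-h_1\xi+\xi h_0).
\end{gather*}
It contains the cocycle $u_\xi=(0,e_x,e_y,0)$. By \eqref{kont}, dg functors $\mathscr K\to A$ with $f\mapsto\xi$ are the solutions $v\in E(\xi)^{-1}$ of $\delta v=u_\xi$. If a solution exists, $\xi$ is a homotopy equivalence. Conversely, if $\xi$ is a homotopy equivalence, then $E(\xi)$ is acyclic. Indeed, up to shifts and signs, the subcomplex $\{g=h_0=0\}$ and its quotient are the cones of the quasi-isomorphisms $h_1\mapsto h_1\xi$ and $g\mapsto g\xi$.

Thus every homotopy equivalence $Fx\to z$ extends to a functor $\mathscr K\to D$, and lifting that functor gives (F2). Now assume (F2), and let a functor $\mathscr K\to D$ be given by $\xi\colon Fx\to z$ and $v$. Lift $\xi$ to a homotopy equivalence $\xi'\colon x\to y$. Then $E(\xi')\to E(\xi)$ is a surjection of acyclic complexes, so its kernel is acyclic. For any lift $v'$ of $v$, the cocycle $\delta v'-u_{\xi'}$ lies in this kernel, and hence equals $\delta v''$ with $v''$ in the kernel. The pair $(\xi',v'-v'')$ is the required lift.
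\end{proof}

\subsection{The mapping path category}

\begin{lemma}\label{path}
Every marked functor $F\colon X\to Y$ is a composite of marked functors $X\xrightarrow{\,i\,}Z\xrightarrow{\,q\,}Y$, where $i$ is a weak equivalence, injective on objects and on morphisms, and $q$ is a fibration.
\end{lemma}
\begin{proof}
An object of $Z$ is a triple $(x,y,\xi)$ with $x\in X$, $y\in Y$ and $\xi\in Y^+(Fx,y)$, where $\xi$ is either the formal unit $1_{Fx}$ or a homotopy equivalence in $Y_e$. A morphism $(x,y,\xi)\to(x',y',\xi')$ of degree $n$ is a triple
$$
(a,b,h)\in X(x,x')^n\oplus Y(y,y')^n\oplus Y(Fx,y')^{n-1}.
$$
The differential and the composition are
\begin{gather*}
d(a,b,h)=(da,\ db,\ \xi'F(a)-b\xi-dh),\\
(a',b',h')(a,b,h)=(a'a,\ b'b,\ h'F(a)+(-1)^{|b'|}b'h).
\end{gather*}
These are the usual formulas for triangular matrices, and they make sense because $Y$ is an ideal in $Y^+$. The idempotents $(e_x,e_y,0)$ are closed, since $\xi e=e\xi$ for both kinds of $\xi$.

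The projection $\pi\colon Z\to X$ is locally surjective. Its kernel on a Hom complex is a shifted cone of the quasi-isomorphism $b\mapsto b\xi$, so $\pi$ satisfies (W1). It follows that the idempotents above are a marking of $Z$. The marked functor
$$
i(x)=(x,Fx,1_{Fx}),\qquad i(a)=(a,Fa,0)
$$
is a section of $\pi$. Hence $\pi$ and $i$ are weak equivalences, and $i$ is injective.

Let $q$ be the projection to $Y$. Then $qi=F$, and $q$ satisfies (F1). Given $(x,y,\xi)$ and a homotopy equivalence $b\colon y\to y'$, put $\xi'=e\,b\xi\,e$ and choose $h$ with $dh=\xi'-b\xi$. Then
$$
(e_x,b,h)\colon(x,y,\xi)\to(x,y',\xi')
$$
is a closed lift of $b$. It is a homotopy equivalence, because $\pi$ sends it to $e_x$. This proves (F2).
\end{proof}

\subsection{The proof of Theorem \ref{model}}\label{proofmodel}
We use the recognition theorem [Ho, Th.~2.1.19] in the following form. In a complete and cocomplete category whose objects are all small, let $W$ be a subcategory which has the two-out-of-three property and is closed under retracts. Let $I$, $J$ be sets of maps with
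$$
I\inj=W\cap J\inj,\qquad J\cell\subset W\cap I\cof .
$$
Then $I$ and $J$ cofibrantly generate a model structure with weak equivalences $W$ and fibrations $J\inj$.

Proposition \ref{rlp} gives the first condition, which implies $J\cell\subset I\cof$. It remains to show that any $F\colon X\to Y$ in $J\cell$ belongs to $W$. Factor $F=qi$ by Lemma \ref{path}. By Theorem \ref{lift}, we can make this a factorization in $\Catwu$. Since $q\in\Fib=J\inj$, there is $s\colon Y\to Z$ with $sF=i$ and $qs=\id_Y$. So $F$ is a retract of the weak equivalence $i$. \qed

\section{The Quillen equivalence with $\Catdg$}

\subsection{The adjunction}
By Tabuada's theorem ([Tab1], [Tab2, Ch.~1]), $\Catdg$ has a model structure whose weak equivalences are defined by (W1), (W2), and whose fibrations are defined by (F1), (F2). Let $R\colon\Catdg\to\Catwu$ be the inclusion, which we omit from formulas.

For a weakly unital $C$, let $LC$ be its quotient by the dg ideal generated by all values of the $p_n$, $n\ge2$, and let $\eta\colon C\to LC$ be the projection. The ideal contains $ea-a$ and $ae-a$, so $LC$ is strictly unital. A weakly unital functor from $C$ to a strictly unital dg category is a marked functor which kills this ideal. Hence $L$ is left adjoint to $R$, with unit $\eta$. Since $R$ preserves fibrations and weak equivalences, $(L,R)$ is a Quillen pair.

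\subsection{The equivalence}

\begin{theorem}\label{equiv}
For every cofibrant $X$ in $\Catwu$, the functor $\eta\colon X\to LX$ is a weak equivalence. Consequently, $(L,R)$ is a Quillen equivalence.
\end{theorem}
\begin{proof}
The corner $X_e$ is strictly unital, and $\eta$ restricts to a unital dg functor $\eta_e\colon X_e\to LX$. Form the fibre product
$$
Y=X\times_{LX}X_e
$$
in $\Catwu$. It has the objects of $X$, and its morphisms are the pairs $(a,b)$ with $\eta(a)=\eta(b)$. The projection $\pr_1\colon Y\to X$ is locally surjective, because $\eta(a)=\eta(eae)$.

The diagonal $X_e\to Y$, $b\mapsto(b,b)$, is a marked functor, though it need not be weakly unital. Factor it as $X_e\xrightarrow{\,i\,}Z\xrightarrow{\,q\,}Y$ by Lemma \ref{path}. Apply Theorem \ref{lift} to $\varnothing\to Z\to Y$, so that $Z$ and $q$ become weakly unital.

The composite $\pr_1qi$ is the inclusion $X_e\subset X$, and $\pr_2qi$ is the identity of $X_e$. Hence the weakly unital functors $\pr_1q$ and $\pr_2q$ are weak equivalences. Moreover, $\pr_1q$ is surjective on objects and locally surjective, so it is a trivial fibration. As $X$ is cofibrant, it has a weakly unital section $s\colon X\to Z$. We obtain a weakly unital weak equivalence
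$$
G=\pr_2\,q\,s\colon X\to X_e,\qquad\text{with}\quad\eta_eG=\eta\,\pr_1\,q\,s=\eta .
$$
Since $X_e$ is strictly unital, $G=\bar G\eta$ for some $\bar G\colon LX\to X_e$. Then $\eta_e\bar G\eta=\eta$, and so $\eta_e\bar G=\id_{LX}$. Thus $\eta$ is a retract of $G$, and is a weak equivalence.

The adjoint of a dg functor $F\colon LX\to A$ is $F\eta$. By the two-out-of-three property, one of them is a weak equivalence if and only if the other is. This is the definition of a Quillen equivalence.
\end{proof}

\subsection{The dg operad $\mathcal O$}
Let $\mathcal O$ be the non-symmetric dg operad whose algebras are the weakly unital dg categories with one object. It is generated by the product and by the operations $p_n$ with formal units in prescribed places, subject to associativity and to the identities of Definition \ref{defwu}. The projection $\theta\colon\mathcal O\to\Assoc_+$ preserves the product, sends $p_1(1)$ to the unit, and kills the $p_n$ with $n\ge2$.

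\begin{coroll}
The map $\theta$ is a quasi-isomorphism.
\end{coroll}
\begin{proof}
Let $X=\bigoplus_{n\ge0}\mathcal O(n)\,t^n$ be the free $\mathcal O$-algebra on a closed element $t$ of degree $0$. A weakly unital functor $X\to C$ is an object of $C$ with a closed degree $0$ endomorphism. Trivial fibrations are surjective on objects and on the cocycles of each Hom complex, so $X$ is cofibrant. The same universal property gives $LX=\kk[t]=\bigoplus_n\Assoc_+(n)\,t^n$ and $\eta=\bigoplus_n\theta(n)$. Now apply Theorem \ref{equiv}.
\end{proof}

\section{A proof of Theorem \ref{lift}}\label{prooflift}

\subsection{Weak units as Maurer--Cartan elements}
The bar construction $BA$ of a non-unital dg category $A$ is spanned by the words $w=[a_1|\dots|a_m]$, $m\ge1$, of composable homogeneous morphisms. The word $w$ lies in $BA(x,y)$ if $a_1\cdots a_m$ goes from $x$ to $y$. Put $\epsilon_k=\sum_{j\le k}(|a_j|-1)$. Then $w$ has degree $\epsilon_m$, and $d=d'+d''$, where
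$$
d'w=-\sum_{k=1}^m(-1)^{\epsilon_{k-1}}[\dots|da_k|\dots],\qquad
d''w=-\sum_{k=1}^{m-1}(-1)^{\epsilon_k}[\dots|a_ka_{k+1}|\dots].
$$
The graded space $\prod_{x,y}\Hom\big(BZ^+(x,y),Z(x,y)\big)$ is a dg algebra, with differential $\partial\varphi=d\circ\varphi-(-1)^{|\varphi|}\varphi\circ d$ and product
$$
(\varphi\psi)(w)=\sum_{k=1}^{m-1}(-1)^{|\psi|\epsilon_k}\,\varphi[a_1|\dots|a_k]\;\psi[a_{k+1}|\dots|a_m].
$$
For $\tau$ of degree $1$, put $\rho(\tau)=\partial\tau+\tau^2$ and $\nabla=\partial+[\tau,-]$. As in any dg algebra, for $\sigma$ of degree $1$ one has
\begin{equation}\label{bianchi}
\nabla\rho(\tau)=0,\qquad\nabla^2=[\rho(\tau),-],\qquad\rho(\tau-\sigma)=\rho(\tau)-\nabla\sigma+\sigma^2 .
\end{equation}
The $A_\infty$ functors $p\colon Z^+\to Z$ which are the identity on objects are the solutions of $\rho(\tau)=0$, via $\tau[a_1|\dots|a_m]=\pm p_m(a_1,\dots,a_m)$.

Regard $X$ as a subcategory of $Z$, and let $\tau_X$, $\tau_Y$ be the given weak units. We have to solve $\rho(\tau)=0$ under the following conditions:
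\begin{itemize}
\item[(a)] on $BZ$, one has $\tau[a]=a$, and $\tau$ vanishes on longer words;
\item[(b)] on $B\kk_Z$, one has $\tau[1_z]=e_z$, and $\tau$ vanishes on longer words;
\item[(c)] on $BX^+$, one has $\tau=\tau_X$;
\item[(d)] $q\circ\tau=\tau_Y\circ B(q^+)$.
\end{itemize}

\subsection{The obstruction complex}
Put $S=BZ+B\kk_Z+BX^+\subset BZ^+$. Extend homogeneous bases of the Hom complexes of $X$ to such bases for $Z$, and add the formal units. This gives a basis of words in $BZ^+$, and each of the three summands of $S$ is spanned by basis words. Prescriptions (a)--(c) agree on the overlaps. They imply (d) on $S$, because $q$ is marked and $qi$ is weakly unital. On the remaining basis words we can satisfy (d) since $q$ is locally surjective. Thus there is a $\tau$ of degree $1$ satisfying (a)--(d). Fix any such $\tau$.

Let $K$ be the kernel of $q$, as in Lemma \ref{corner}. Let $\N$ consist of the maps which vanish on $S$ and take values in $K$. Each summand of $S$ is closed under $d$ and under taking subwords, so $\N$ is a two-sided dg ideal. On each summand the prescribed values solve the Maurer--Cartan equation, and $q\circ\rho(\tau)=0$ by (d). Hence $\rho(\tau)\in\N$. Changing $\tau$ by a degree $1$ element of $\N$ preserves (a)--(d).

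From now on, each letter of a word is either a formal unit or a morphism of $Z$. The {\it weight} of a word is the number of letters of the second kind. Let $\N_n\subset\N$ be the dg ideal of maps vanishing on the words of weight less than $n$. Then $\N=\N_1$ and $\N_n\N_{n'}\subset\N_{n+n'}$. By \eqref{bianchi}, $\nabla$ induces a differential on $\N_n/\N_{n+1}$.

\begin{lemma}\label{acyclic}
For every $n\ge1$, the complex $(\N_n/\N_{n+1},\nabla)$ is acyclic.
\end{lemma}
\begin{proof}
An element $\varphi$ of this complex is a $K$-valued map on the words of weight $n$ which vanishes on $S$. In other words, it vanishes on the words without formal units and on the words whose other letters all lie in $X$.

Let $w=[a_1|\dots|a_m]$ have weight $n$. Number its gaps by $k=0,\dots,m$, so that gap $k$ is preceded by $k$ letters. If gap $k$ is adjacent to a formal unit, delete that unit and evaluate $\varphi$. Multiply the result by $e$ on the left if $k=0$, and on the right if $k=m$, and call it $\varphi_k(w)$. Then
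\begin{equation}\label{gr}
(\nabla\varphi)(w)=d\big(\varphi(w)\big)-(-1)^{|\varphi|}\varphi(d'w)+(-1)^{|\varphi|}\sum_k(-1)^{\epsilon_k}\varphi_k(w),
\end{equation}
where $k$ runs over the gaps adjacent to a formal unit. Indeed, the terms of $d''w$ which multiply two morphisms of $Z$ lower the weight and do not contribute. The other terms of $d''w$ give the inner gaps. In $[\tau,\varphi]$ only the values of $\tau$ in weight $0$ contribute, and by (b) they give the two outer gaps.

By \eqref{gr}, the splitting $K=eKe\oplus K'$ of Lemma \ref{corner} splits our complex into two summands. Let $h$ be the contracting homotopy of $K'$. It commutes with the multiplications by $e$, so $\varphi\mapsto h\circ\varphi$ contracts the $K'$-valued summand: in $\nabla(h\circ\varphi)+h\circ\nabla\varphi$, the terms carrying the sign $(-1)^{|\varphi|}$ cancel.

Let $U$ be the $eKe$-valued summand. On it the factors $e$ in \eqref{gr} can be dropped. Call a maximal string of consecutive formal units a {\it block}. A block of length $\ell$ is adjacent to $\ell+1$ gaps, and these give equal terms with alternating signs. So an odd block contributes $0$, and an even block contributes $\pm\varphi$ evaluated on $w$ with that block shortened by one. In particular, no block disappears.

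Write $U=U_{odd}\oplus U_{even}$, according to the parity of the length of the first block in the words on which $\varphi$ is supported. Let $\varphi\in U_{odd}$, and let $w$ have an even first block. Only one term of \eqref{gr} changes the length of that block, so
$$
(\nabla\varphi)(w)=\pm\varphi(w^-),
$$
where $w^-$ is $w$ with the first block shortened by one. The map $w\mapsto w^-$ is a bijection from the basis words with even first block to those with odd first block, and $w\in S$ if and only if $w^-\in S$. Therefore the component $U_{odd}\to U_{even}$ of $\nabla$ is bijective.

By its surjectivity, every cocycle of $U$ is cohomologous to a cocycle in $U_{odd}$. By its injectivity, such a cocycle is zero.
\end{proof}

\subsection{The end of the proof}
Suppose that $\tau$ satisfies (a)--(d) and $\rho(\tau)\in\N_n$; we have such a $\tau$ for $n=1$. Since $\nabla\rho(\tau)=0$, Lemma \ref{acyclic} gives $\sigma\in\N_n$ of degree $1$ with $\rho(\tau)-\nabla\sigma\in\N_{n+1}$. Also $\sigma^2\in\N_{2n}\subset\N_{n+1}$. By \eqref{bianchi}, $\rho(\tau-\sigma)\in\N_{n+1}$.

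Replace $\tau$ by $\tau-\sigma$ and repeat. The $n$-th step does not change $\tau$ on words of weight less than $n$, so the value on each word stabilizes. The limit satisfies (a)--(d) and $\rho(\tau)=0$. This proves Theorem \ref{lift}, and with it Theorem \ref{main}. \qed

\appendix
\section{The strictly unital point is not cofibrant}
Let $\mathscr A$ be the strictly unital dg category with one object and with endomorphism algebra $\kk$. We show that $\varnothing\to\mathscr A$ does not lift against $\Fib\cap W$. So $\mathscr A$ cannot replace $\widetilde{\mathscr A}$ in the set $I$.

Let $Z=\kk e\oplus K$ be the dg algebra with strict unit $e$, where $K$ has the basis $v$, $dv$ with $|v|=-2$, and $K^2=0$. Let $\tau$ be its standard weak unit, and use the notation of Section \ref{prooflift} for $\varnothing\to Z\to\mathscr A$. Define $\sigma\in\N$ of degree $0$ by $\sigma[1|e]=v$, and by zero on the other basis words. Since $\nabla^2=0$ and $\N^2=0$, the element $\tau'=\tau+\nabla\sigma$ is again a weak unit, and $(Z,\tau')\to\mathscr A$ is a weakly unital trivial fibration. One has $\tau'[1|e]=dv\ne0$, whereas the weak unit of $\mathscr A$ vanishes on $[1|e]$. Hence this trivial fibration has no weakly unital section.

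\end{document}
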